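\documentclass[a4paper,10pt]{article}
\title{Point-countable families and Suslin additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\SSigma}{\mathbf{\Sigma}}
\newcommand{\PPi}{\mathbf{\Pi}}

\begin{document}
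\maketitle

\begin{abstract}
We study families of subsets of a complete metric space in which every subfamily has a Suslin union. By theorems of Hansell, Kaniewski and Pol from the 1970s, a point-finite family of this kind has a $\sigma$-discrete refinement. We settle the problem of extending this to point-countable families. The extension is false in $L$, so it is not a theorem of ZFC + GCH. It is true if every set has a sharp, which improves a consistency result that Fleissner obtained from a supercompact cardinal. For Polish spaces, it fails exactly when there is an uncountable set of reals all of whose subsets are coanalytic.
\end{abstract}

\section{Introduction}

Descriptive set theory in non-separable metric spaces rests on the possibility of replacing countable families by $\sigma$-discrete ones. Its basic theorem is due to Hansell \cite{Ha71}: in a complete metric space, a disjoint family is $\sigma$-discretely decomposable as soon as all of its subfamilies have Suslin union. Kaniewski and Pol \cite{KP75} proved the same for point-finite families, and deduced a selection theorem for compact-valued maps. Maps with separable values lead to point-countable families, and so to the following statement.

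\begin{quote}
$(\PC)$ Every point-countable Suslin-additive family in a complete metric space has a $\sigma$-discrete refinement.
\end{quote}

Fleissner \cite{Fl79} showed that $\PC$ holds after a supercompact cardinal is collapsed to $\omega_2$, which leaves the problem of whether $\PC$ is provable. The positive results published in ZFC assume more about the unions. Pol \cite{Po78} treated Borel-additive families whose members have weight at most $\omega_1$. Families that are additive for the classes $F_\sigma$, $G_\delta$ and $\PPi^0_3$ were treated in \cite{Ha86}, \cite{Sp07} and \cite{SZ11} respectively. See also \cite{Ho81} and \cite{Fr87} for related work.

We show that $\PC$ is not provable, even from GCH. In $L$ there is a counterexample consisting of $\omega_1$ subsets of the Baire space of weight $\omega_2$ (Theorem \ref{thm:L}). Moreover, if $L$ has no inaccessible cardinal, then $\PC$ fails in every proper forcing extension of $L$. In the other direction, we prove that $\PC$ holds whenever every set has a sharp (Theorem \ref{thm:sharps}). So a hypothesis far weaker than Fleissner's suffices, and no collapse is needed. In Section \ref{sec:small} we determine exactly when $\PC$ holds for Polish spaces, and we check that $\omega_2$ is the least weight of a counterexample in $L$. We do not determine the exact consistency strength of $\PC$.

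\section{Definitions and notation}

We work in ZFC. Our references for set theory and descriptive set theory are \cite{Je03} and \cite{Ke95}. Let $X$ be a metric space.

\begin{itemize}
\item A set $S \subseteq X$ is \emph{Suslin} iff it is the projection of a closed subset of $X \times \omega^\omega$. It is \emph{co-Suslin} iff $X \setminus S$ is Suslin. In a Polish space these are the analytic and the coanalytic sets.
\item For a set $\Lambda$, the space $\Lambda^\omega$ is the power of the discrete space $\Lambda$, with its usual complete metric. For $s \in \Lambda^{<\omega}$ we put $[s]:=\{x \in \Lambda^\omega: s \subseteq x\}$.
\item For a tree $T$ on $\lambda \times \omega$, $p[T] \subseteq \lambda^\omega$ is the projection of its set of branches. The Suslin subsets of $\lambda^\omega$ are exactly the sets $p[T]$.
\item For a family $\A=(A_i: i \in I)$ of subsets of $X$, we put
\[
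A_J:=\bigcup_{i \in J} A_i \quad (J \subseteq I), \qquad I(x):=\{i \in I: x \in A_i\} \quad (x \in X).
\]
\item A family is \emph{discrete} iff every point has a neighbourhood meeting at most one of its members. It is \emph{$\sigma$-discrete} iff it is a countable union of discrete families.
\item A \emph{model} is a countable $M \prec H(\chi)$, where $\chi$ is a regular cardinal much larger than the objects under discussion. We write $\pi_M: M \to \bar M$ for the transitive collapse, and $\bar a:=\pi_M(a)$ for $a \in M$.
\item $\ZFm$ is ZF without the power set axiom.
\end{itemize}

\begin{definition}
Let $\A=(A_i: i \in I)$ be a family of subsets of $X$.
\begin{itemize}
\item $\A$ is \emph{point-countable} iff $I(x)$ is countable for every $x \in X$.
\item $\A$ is \emph{Suslin-additive} iff $A_J$ is Suslin for every $J \subseteq I$.
\item A \emph{refinement} of $\A$ is a family with union $A_I$, each member of which is contained in some $A_i$.
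\end{itemize}
\end{definition}

The Suslin sets include the Borel sets, and they are closed under countable unions, countable intersections and continuous preimages. We need one more closure property.

\begin{fact} \label{fact:glue}
Let $(O_s)_s$ be a partition of $X$ into open sets and let $S_s \subseteq O_s$ be Borel. Then $\bigcup_s S_s$ is both Suslin and co-Suslin.
\end{fact}

\begin{proof}
Write $S_s$ as the projection of a closed set $F_s \subseteq O_s \times \omega^\omega$. Then $\bigcup_s F_s$ is closed and projects onto $\bigcup_s S_s$. The same applies to the sets $O_s \setminus S_s$.
\end{proof}

Pol \cite{Po78} and Fleissner \cite{Fl79} measure the failure of $\sigma$-discreteness by stationary sets. We use their idea in the following form.

\begin{definition}
A model $M$ with $X,\A \in M$ is \emph{bad} iff there is a point $x \in A_I$ in the closure of $X \cap M$ such that $I(x) \cap M=\emptyset$.
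\end{definition}

\begin{lemma} \label{lem:bad}
If $\A$ has a $\sigma$-discrete refinement, then no model is bad. If it has none, then every $q \in H(\chi)$ belongs to a bad model.
\end{lemma}

\begin{proof}
Suppose there is a refinement $\bigcup_n \mathcal{R}_n$ with each $\mathcal{R}_n$ discrete, and let $X,\A \in M$. We may take $(\mathcal{R}_n)_n \in M$. Let $x \in A_I$ be in the closure of $X \cap M$, and say $x \in R \in \mathcal{R}_n$. Some ball with centre in $X \cap M$ and rational radius contains $x$ and meets no other member of $\mathcal{R}_n$. This ball is in $M$, so $R \in M$. Hence $R \subseteq A_i$ for some $i \in M$, and $i \in I(x) \cap M$.

Now suppose that no model containing $q$ is bad. We may assume $I \neq \emptyset$. Fix a base $\bigcup_n \mathcal{B}_n$ of $X$ consisting of non-empty sets, with each $\mathcal{B}_n$ discrete. For every finite sequence $s=(B_0,\dots,B_k)$ of basic sets choose a model $M_s$ containing $X,\A,q,s$, in such a way that $s \subseteq t$ implies $M_s \subseteq M_t$. Write $I \cap M_s=\{i(s,m): m<\omega\}$ and put
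\[
R(s,m):=B_0 \cap \dots \cap B_k \cap A_{i(s,m)}.
\]
For fixed $m,n_0,\dots,n_k$, the sets $R(s,m)$ with $s \in \mathcal{B}_{n_0} \times \dots \times \mathcal{B}_{n_k}$ form a discrete family. So it remains to see that the sets $R(s,m)$ cover $A_I$.

Given $x \in A_I$, let $B_0,B_1,\dots$ be basic sets forming a neighbourhood base at $x$. The model $M:=\bigcup_k M_{(B_0,\dots,B_k)}$ meets every $B_k$, so $x$ is in the closure of $X \cap M$. As $M$ is not bad, some $i(s,m)$ with $s=(B_0,\dots,B_k)$ belongs to $I(x)$. Then $x \in R(s,m)$.
\end{proof}

\begin{remark} \label{rem:pull}
Suppose $X$ is complete and $e: \lambda \to X$ has dense range. The set
\[
Y:=\{y \in \lambda^\omega: \forall n \ d(e(y(n)),e(y(n+1))) \leq 2^{-n}\}
\]
is closed, and $\varphi(y):=\lim_n e(y(n))$ defines a continuous map from $Y$ onto $X$. We call the family of sets $B_i:=\varphi^{-1}[A_i]$ the \emph{pullback} of $\A$. If $\A$ is point-countable and Suslin-additive in $X$, then so is its pullback in $\lambda^\omega$.

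If $e \in M$, then $e[M \cap \lambda]$ is dense in $X \cap M$. Hence the closure of $X \cap M$ is $\varphi[Y \cap (M \cap \lambda)^\omega]$. So a model $M$ containing $X,\A,e$ is bad iff some $y \in (M \cap \lambda)^\omega$ lies in $B_I \setminus B_{I \cap M}$.
\end{remark}

\section{Suslin-additive families in $L$}

This section contains our counterexample.

\begin{theorem} \label{thm:L}
If $V=L$, then $(\omega_2)^\omega$ has a point-countable Suslin-additive cover $(A_i: i<\omega_1)$ with no $\sigma$-discrete refinement.

More generally, suppose that $V$ is a proper forcing extension of $L$, and that no ordinal $\leq 2^{\omega_1}$ is inaccessible in $L$. Then $\lambda^\omega$ has such a cover for some cardinal $\lambda$.
\end{theorem}

The idea is the following. Most points $x$ will have an initial segment of $\omega_1$ as $I(x)$, and such families are Suslin-additive for a trivial reason. At certain points, which enumerate countable elementary submodels, we cut off the part of $I(x)$ that lies in the submodel. This destroys every $\sigma$-discrete refinement. To keep additivity, we cut only at submodels that cannot be enlarged without acquiring a new countable ordinal.

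Assume the hypothesis of the second part of the theorem, which includes the case $V=L$. Then $\omega_1=\omega_1^L$. Let $\theta$ be the least successor cardinal of $L$ such that $\theta \geq 2^{\omega_1}$. If $V=L$, then $\theta=\omega_2$. The structure $L_\theta$ satisfies $\ZFm$, has a largest cardinal, and has no inaccessible cardinal. We write $\Hull$ for the closure under its definable Skolem functions.

If $N \prec L_\theta$ is countable, then $\delta_N:=N \cap \omega_1$ is an ordinal. By condensation, the collapse $\pi_N$ maps $N$ onto some $L_{\gamma_N}$, and $\pi_N(\omega_1)=\delta_N$.

\subsection{Terminal submodels}

\begin{definition}
Let $\gamma$ be a countable ordinal such that $L_\gamma$ is elementarily equivalent to $L_\theta$, and let $\delta:=\omega_1^{L_\gamma}$. We call $\gamma$ \emph{terminal} iff for every ordinal $\gamma'$, every elementary embedding $\sigma: L_\gamma \to L_{\gamma'}$ with $\sigma(\delta)=\delta$ is surjective. A countable $N \prec L_\theta$ is \emph{terminal} iff $\gamma_N$ is.
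\end{definition}

\begin{lemma} \label{lem:max}
If $N$ is terminal and $a \in L_\theta \setminus N$, then $\delta_N \in \Hull(N \cup \{a\})$.
\end{lemma}

\begin{proof}
Let $N':=\Hull(N \cup \{a\})$. The map $\pi_{N'} \circ \pi_N^{-1}: L_{\gamma_N} \to L_{\gamma_{N'}}$ is elementary, is not surjective, and sends $\delta_N$ to $\delta_{N'}$. Hence $\delta_N<\delta_{N'}$.
\end{proof}

The next proof uses pointwise definable hulls, as in the classical constructions of diamond sequences and Kurepa trees in $L$ (see \cite{De84}).

\begin{lemma} \label{lem:stat}
The terminal submodels form a stationary subset of $[L_\theta]^\omega$.
\end{lemma}

\begin{proof}
We start by working in $L$. Given $F: (L_\theta)^{<\omega} \to L_\theta$, let $H_F$ be the set of elements definable in $L_{\theta^+}$ from $F$, and put $N_F:=H_F \cap L_\theta$. Then $N_F$ is a countable elementary submodel of $L_\theta$ closed under $F$. So the set of all $N_F$ is stationary in $L$. By properness it is stationary in $V$. We show in $V$ that every $N_F$ is terminal.

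Let $L_\beta$ be the collapse of $H_F$. The images of $\theta$ and $\omega_1$ are $\gamma:=\gamma_{N_F}$ and $\delta:=\delta_{N_F}$. We use two properties of $L_\beta$.
\begin{enumerate}
\item By elementarity, $\gamma$ and all cardinals of $L_\gamma$ are cardinals of $L_\beta$.
\item Every element of $L_\beta$ is definable in $L_\beta$ from the image of $F$. So $\delta$ is countable in every transitive model of $\ZFm$ that has $L_\beta$ as an element.
\end{enumerate}
Let $\sigma: L_\gamma \to L_{\gamma'}$ be elementary with $\sigma(\delta)=\delta$. Then $L_{\gamma'}$ satisfies $\ZFm$ and $\delta$ is uncountable in it. By (2), $\gamma \leq \gamma' \leq \beta$.

Suppose that $\sigma$ moves an ordinal, and let $\kappa$ be the least one. Then $\kappa$ is a limit ordinal above $\omega$. It is regular in $L_\gamma$, because a cofinal map from a smaller ordinal into $\kappa$ would be fixed by $\sigma$. Since $L_\gamma$ has no inaccessible cardinal, $\kappa=(\rho^+)^{L_\gamma}$ for some $\rho<\kappa$. So $\sigma(\kappa)$ is the least cardinal of $L_{\gamma'}$ above $\rho$. By (1), $\kappa$ is a cardinal of $L_{\gamma'}$. Hence $\sigma(\kappa)=\kappa$, a contradiction.

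Thus $\sigma$ fixes all ordinals, and so it is the identity. In particular the largest cardinal of $L_\gamma$ is also the largest cardinal of $L_{\gamma'}$. If $\gamma<\gamma'$, then $\gamma$ would be a larger one, by (1). So $\gamma'=\gamma$ and $\sigma$ is surjective.
\end{proof}

Put $\Lambda:=L_\theta$ and $X:=\Lambda^\omega \times 2^\omega$. This space is homeomorphic to $|\theta|^\omega$.

\begin{lemma} \label{lem:C}
There is a co-Suslin set $C \subseteq X$ such that, for every $x \in \Lambda^\omega$,
\[
\exists w \ (x,w) \in C \iff x \text{ is injective and } \ran(x) \text{ is a terminal submodel of } L_\theta.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $E \subseteq \omega \times \omega$ such that $(\omega,E)$ is isomorphic to $L_\gamma$ for a terminal $\gamma$. We check that $\Gamma$ is $\SSigma^1_2$.

Let $\gamma$ be countable with $L_\gamma$ elementarily equivalent to $L_\theta$, and let $\delta=\omega_1^{L_\gamma}$. Since $\omega_1=\omega_1^L$, there is a countable $\xi>\gamma$ such that $L_\xi \models \ZFm$ and $\delta$ is countable in $L_\xi$. For any such $\xi$, no elementary embedding of $L_\gamma$ into an $L_{\gamma'}$ with $\gamma' \geq \xi$ fixes $\delta$. So only the ordinals $\gamma'<\xi$ matter in the definition of a terminal ordinal.

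Therefore $E \in \Gamma$ iff $(\omega,E)$ satisfies the theory of $L_\theta$, and there are a structure $\mathfrak{M}$ on $\omega$ and an isomorphism of $(\omega,E)$ onto a level $L_\gamma^{\mathfrak{M}}$ such that:
\begin{itemize}
\item $\mathfrak{M}$ is a well-founded model of $\ZFm+V=L$ in which the $\omega_1$ of $L_\gamma^{\mathfrak{M}}$ is countable;
\item every elementary embedding of $L_\gamma^{\mathfrak{M}}$ into a level of $\mathfrak{M}$ that fixes this ordinal is surjective, whether or not the embedding belongs to $\mathfrak{M}$.
\end{itemize}
Both conditions are $\PPi^1_1$, and satisfying a fixed theory is a Borel condition. So $\Gamma$ is $\SSigma^1_2$.

Write $\Gamma$ as the projection of a coanalytic set $\Gamma^* \subseteq 2^{\omega \times \omega} \times 2^\omega$. The map $x \mapsto E_x:=\{(m,n): x(m) \in x(n)\}$ is continuous on $\Lambda^\omega$. The set $D$ of injective $x$ whose range is closed under the Skolem functions of $L_\theta$ is $G_\delta$. Put $C:=\{(x,w): x \in D \text{ and } (E_x,w) \in \Gamma^*\}$.
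\end{proof}

\subsection{The cover}

As $|\Lambda| \geq 2^{\omega_1}$, we can fix a map $a \mapsto J_a$ from $\Lambda$ onto the set of uncountable subsets of $\omega_1$. For $x \in \Lambda^\omega$ define
\[
\delta(x):=\sup\{\alpha+1: \alpha \in \ran(x) \cap \omega_1\}, \qquad h(x):=\sup_{n<\omega} \min(J_{x(n)} \setminus \delta(x)).
\]
Then $\delta(x) \leq h(x)<\omega_1$, and
\begin{equation} \label{eq:hit}
J_a \cap [\delta(x),h(x)] \neq \emptyset \quad \text{for every } a \in \ran(x).
\end{equation}
If $\ran(x)=N \prec L_\theta$, then $\delta(x)=\delta_N$. We define $\A=(A_i: i<\omega_1)$ by prescribing the index set of each point of $X$:
\[
I(x,w):=
\begin{cases}
[\delta(x),h(x)] & \text{if } (x,w) \in C, \\
[0,h(x)] & \text{otherwise.}
\end{cases}
\]
These intervals are countable and non-empty, so $\A$ is a point-countable cover of $X$.

\begin{claim} \label{cl:borel}
For all $\alpha,\eta<\omega_1$, the sets $\{x: \delta(x)=\alpha\}$ and $\{x: h(x)<\eta\}$ are Borel in $\Lambda^\omega$.
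\end{claim}

\begin{proof}
Each set $\{x: \delta(x) \leq \alpha\}$ is closed, which gives the first assertion. Next, $h(x)<\eta$ iff there are $\alpha \leq \zeta<\eta$ such that $\delta(x)=\alpha$ and $\min(J_{x(n)} \setminus \alpha) \leq \zeta$ for all $n$. The last condition is closed, and there are only countably many such pairs $(\alpha,\zeta)$.
\end{proof}

\begin{claim} \label{cl:add}
$\A$ is Suslin-additive.
\end{claim}

\begin{proof}
Let $J \subseteq \omega_1$ be non-empty, and put
\[
C_J:=\{(x,w) \in C: J \cap [\delta(x),h(x)]=\emptyset\}.
\]
By the definition of $\A$,
\[
A_J=\{(x,w) \in X: h(x) \geq \min J\} \setminus C_J.
\]
The first set on the right is Borel by Claim \ref{cl:borel}. So it suffices to show that $C_J$ is co-Suslin. For $\alpha<\omega_1$ put
\[
P_\alpha:=\{x \in \Lambda^\omega: \delta(x)=\alpha \text{ and } J \cap [\alpha,h(x)]=\emptyset\}.
\]
The second condition is vacuous if $J \subseteq \alpha$, and otherwise it says that $h(x)<\min(J \setminus \alpha)$. So $P_\alpha$ is Borel.

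\underline{Case 1}: $J$ is countable. Pick $\alpha_0<\omega_1$ with $J \subseteq \alpha_0$. The set
\[
Q:=\{x: \delta(x)>\alpha_0\} \cup \bigcup_{\alpha \leq \alpha_0} P_\alpha
\]
is Borel, and $C_J=C \cap (Q \times 2^\omega)$.

\underline{Case 2}: $J$ is uncountable. Say $J=J_a$. For each function $t: \Lambda^{n+1} \to \Lambda$ definable over $L_\theta$ without parameters, put
\[
Q_t:=\bigcup \{[s] \cap P_{t(a,s)}: s \in \Lambda^n \text{ and } t(a,s) \in \omega_1\}.
\]
By Fact \ref{fact:glue}, $Q_t$ is co-Suslin. There are countably many such $t$, so $Q:=\bigcup_t Q_t$ is co-Suslin. We claim that $C_J=C \cap (Q \times 2^\omega)$.

The inclusion $\supseteq$ holds because $Q \subseteq \bigcup_\alpha P_\alpha$. Conversely, let $(x,w) \in C_J$. Then $N:=\ran(x)$ is terminal, and $a \notin N$ by (\ref{eq:hit}). By Lemma \ref{lem:max} there are $n$ and $t$ such that
\[
\delta(x)=\delta_N=t(a,x(0),\dots,x(n-1)).
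\]
Since $x \in P_{\delta(x)}$, we get $x \in Q_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
By Claim \ref{cl:add} and Lemma \ref{lem:bad}, it remains to find a bad model. By Lemma \ref{lem:stat} there is a model $M$ containing $X$ and $\A$ such that $N:=M \cap \Lambda$ is terminal. Let $x: \omega \to N$ be a bijection, and use Lemma \ref{lem:C} to pick $w$ with $(x,w) \in C$.

All finite initial segments of $x$ and $w$ belong to $M$, so $(x,w)$ is in the closure of $X \cap M$. Moreover $I(x,w)=[\delta_N,h(x)]$ is disjoint from $M$, because $M \cap \omega_1=\delta_N$. So $M$ is bad.
\end{proof}

\section{Suslin-additive families and sharps}

Let $\lambda$ be an infinite cardinal and $a \subseteq \lambda$. We use the existence of $a^\#$ only through two standard consequences. The cardinals above $\lambda$ are indiscernibles for $(L[a],\in,a,\xi)_{\xi \leq \lambda}$, and $L_\kappa[a] \prec L[a]$ for every cardinal $\kappa>\lambda$.

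\begin{theorem} \label{thm:sharps}
If every set of ordinals has a sharp, then $\PC$ holds.
\end{theorem}

The role of sharps is to make generic extensions of $\bar M$ correct about $\SSigma^1_2$ statements. They are used in the same way by Feng, Magidor and Woodin \cite{FMW92} to show that $\SSigma^1_2$ sets are universally Baire. The next lemma is known, and we include its short proof.

\begin{lemma} \label{lem:sharp}
Let $a \subseteq \lambda$, suppose that $a^\#$ exists, and let $M$ be a model with $a,\lambda \in M$. Then every subset of $\bar\lambda$ in $L[\bar a]$ belongs to $\bar M$.
\end{lemma}

\begin{proof}
Let $H \prec L[a]$ be the class of sets definable in $L[a]$ from $a$, $\lambda$, members of $M \cap \lambda$, and cardinals above $\lambda$. Suppose that $u \in H$ is an element or a subset of $\lambda$. By indiscernibility, we do not change $u$ if we replace the cardinals in its definition by $\lambda^+,\dots,\lambda^{+n}$. The definition can then be evaluated in $L_{\lambda^{+\omega}}[a] \in M$, so $u \in M$.

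Thus $H \cap \lambda=M \cap \lambda$ and $H \cap \mathcal{P}(\lambda) \subseteq M$. It follows that the collapse of $H$ agrees with $\pi_M$ on $H \cap \mathcal{P}(\lambda)$. Since $H$ is a proper class, it collapses onto $L[\bar a]$. So every subset of $\bar\lambda$ in $L[\bar a]$ is $\pi_M(u)$ for some $u \in M$.
\end{proof}

\begin{remark} \label{rem:generic}
In the situation of Lemma \ref{lem:sharp} we will use the following observations.
\begin{enumerate}
\item If $u \in M \cap L_{\lambda^+}[a]$, then $\bar u \in L[\bar a]$.
\item Since $\bar M$ is countable, $\bar M$-generic filters for $\Col(\omega,\bar\lambda)$ and for its square exist in $V$. Dense sets and nice names for reals are coded by subsets of $\bar\lambda$. So such a filter $G$ is also $L[\bar a]$-generic, and every real of $L[\bar a][G]$ lies in $\bar M[G]$.
\item If $T \in M$ is a tree on $\lambda \times \omega$ and $y \in (M \cap \lambda)^\omega$, then $y \in p[T]$ iff $\pi_M \circ y \in p[\bar T]$.
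\end{enumerate}
\end{remark}

We also need two classical theorems about a $\Sigma^1_2(r)$ set of reals (see \cite[Chapter 25]{Je03}). By Shoenfield's theorem, if it is non-empty then it has an element in $L[r]$. By the Mansfield--Solovay theorem, if it has no perfect subset then it is contained in $L[r]$.

Towards Theorem \ref{thm:sharps}, suppose that $\A=(A_i: i \in I)$ is a point-countable Suslin-additive family in a complete metric space $X$, with no $\sigma$-discrete refinement. Take an uncountable cardinal $\lambda \geq |I|$ and a map $e: \lambda \to X$ with dense range. We may assume $I \subseteq \lambda$. Let $(B_i: i \in I)$ be the pullback given by Remark \ref{rem:pull}. Fix trees $T$ and $T_i$ on $\lambda \times \omega$ with $B_I=p[T]$ and $B_i=p[T_i]$, and put $q:=(X,\A,e,T,(T_i: i \in I))$.

\begin{claim} \label{cl:all}
Every model containing $q$ is bad.
\end{claim}

\begin{proof}
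Let $\Phi$ be the statement
\[
\exists y \in \lambda^\omega \ \big( y \in p[T] \land \forall i \in I \ y \notin p[T_i] \big).
\]
For a model $M$ containing $q$, let $\bar\Phi$ be the same statement about the collapsed parameters. By Remarks \ref{rem:pull} and \ref{rem:generic}(3), $M$ is bad iff $\bar\Phi$ holds in $V$. Whether a given $y$ witnesses $\bar\Phi$ is a matter of well-foundedness, so it is absolute for transitive models of $\ZFm$.

Choose $a \subseteq \lambda$ such that $T$ and $(T_i: i \in I)$ belong to $L_{\lambda^+}[a]$. By Lemma \ref{lem:bad} there is a bad model $M$ containing $q$ and $a$. Let $G$ be $\bar M$-generic for $\Col(\omega,\bar\lambda)$. Some real $r \in L[\bar a][G]$ codes $\bar\lambda$ and the collapsed trees, and $\bar\Phi$ is a $\Sigma^1_2(r)$ statement.

By Shoenfield's theorem, $\bar\Phi$ has a witness coded by a real of $L[\bar a][G]$. This witness lies in $\bar M[G]$ by Remark \ref{rem:generic}(2). So some condition forces $\bar\Phi$ over $\bar M$. By elementarity, $H(\chi)$ satisfies that some condition of $\Col(\omega,\lambda)$ forces $\Phi$.

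Now let $M$ be any model containing $q$. By elementarity, some condition forces $\bar\Phi$ over $\bar M$. Take an $\bar M$-generic $G$ containing it. Then $\bar\Phi$ holds in $\bar M[G]$, hence in $V$, and $M$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharps}]
For $y \in \lambda^\omega$ write $I(y):=\{i: y \in B_i\}$. Using Claim \ref{cl:all} and point-countability, build a continuous increasing chain $(M_\alpha: \alpha<\omega_1)$ of models containing $q$, and points $y_\alpha \in (M_\alpha \cap \lambda)^\omega$, such that
\[
\emptyset \neq I(y_\alpha) \subseteq M_{\alpha+1} \setminus M_\alpha.
\]
The sets $K_\alpha:=I(y_\alpha)$ are pairwise disjoint. Let $K$ be their union.

Choose distinct reals $z_\alpha \in 2^\omega$, for $\alpha<\omega_1$, from a Bernstein set. Then $Z:=\{z_\alpha: \alpha<\omega_1\}$ has no perfect subset. For $n<\omega$ and $k<2$ put
\[
K(n,k):=\bigcup\{K_\alpha: z_\alpha(n)=k\}.
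\]
Define a relation $R \subseteq \lambda^\omega \times 2^\omega$ by
\[
R(y,z) \iff y \in B_K \land \forall n \ y \notin B_{K(n,1-z(n))}.
\]
By disjointness, $R(y_\alpha,z_\alpha)$ holds for every $\alpha$. Conversely, suppose $R(y,z)$ and $y \in B_{K_\alpha}$. Then $y \in B_{K(n,z_\alpha(n))}$ for every $n$, so $z=z_\alpha$. In particular $R(y,z)$ implies $z \in Z$.

By Suslin-additivity, fix trees that project to $B_K$ and to the sets $B_{K(n,k)}$. Choose $b \subseteq \lambda$ such that the sequence of these trees belongs to $L_{\lambda^+}[b]$. Let $M$ be a model containing $\lambda$, $b$, this sequence, $(M_\alpha \cap \lambda: \alpha<\omega_1)$ and $(z_\alpha: \alpha<\omega_1)$. Put $\delta:=M \cap \omega_1$. By continuity $M_\delta \cap \lambda \subseteq M$, so $y_\delta \in (M \cap \lambda)^\omega$. Hence $z_\delta$ belongs to
\[
Z_M:=\{z \in 2^\omega: \exists y \in (M \cap \lambda)^\omega \ R(y,z)\} \subseteq Z.
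\]

Let $G_0 \times G_1$ be $\bar M$-generic for the square of $\Col(\omega,\bar\lambda)$. For $k<2$, let $r_k \in L[\bar b][G_k]$ be a real coding $\bar\lambda$ and the collapsed trees. By Remark \ref{rem:generic}(3), $Z_M$ is $\Sigma^1_2(r_k)$. It has no perfect subset, so $Z_M \subseteq L[r_k]$ by the Mansfield--Solovay theorem. Thus
\[
z_\delta \in L[\bar b][G_0] \cap L[\bar b][G_1].
\]
The two filters are mutually generic over $L[\bar b]$, so $z_\delta \in L[\bar b]$. By Lemma \ref{lem:sharp}, $z_\delta \in \bar M$. The collapse fixes reals, so $z_\delta \in M$. But then $\delta \in M$, a contradiction.
\end{proof}

\begin{corollary}
If it is consistent that every set has a sharp, then $\PC$ is independent of ZFC.
\end{corollary}

\section{Spaces of small weight} \label{sec:small}

\paragraph{Polish spaces.}
In a separable space every $\sigma$-discrete family is countable. So $\A$ has a $\sigma$-discrete refinement iff $A_I=A_J$ for some countable $J \subseteq I$. In this case there is an exact criterion. The example in the first half of its proof is elementary, and it may have been noticed before.

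\begin{theorem} \label{thm:polish}
The following are equivalent.
\begin{enumerate}
\item There is an uncountable $C \subseteq 2^\omega$ all of whose subsets are coanalytic.
\item $\PC$ fails for some Polish space.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1) \Rightarrow (2)$. As $C$ is coanalytic, there is a continuous map $f$ from $2^\omega$ to the space of linear orders on $\omega$ such that $z \in C$ iff $f(z)$ is a well-order. Let $h(z)<\omega_1$ be the order type of the largest well-ordered initial segment of $f(z)$. Each set $\{z: h(z) \geq \alpha\}$ is analytic.

A non-empty perfect set has subsets that are not coanalytic. So $C$ has no perfect subset, and therefore it is not Borel. It follows that $h$ is unbounded on $C$.

Define $(A_i: i<\omega_1)$ by putting $I(z):=\{h(z)\}$ for $z \in C$, and $I(z):=[0,h(z)]$ otherwise. This is a point-countable cover, and no countable subfamily covers $C$. For non-empty $J \subseteq \omega_1$, the set
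\[
A_J=\{z: h(z) \geq \min J\} \setminus \{z \in C: h(z) \notin J\}
\]
is analytic.

$(2) \Rightarrow (1)$. Let $\A$ be a counterexample. Recursively choose $x_\alpha \in A_I$, for $\alpha<\omega_1$, so that the countable sets $K_\alpha:=I(x_\alpha)$ are pairwise disjoint. Let $K$ be their union. Take a continuous surjection $\varphi: \omega^\omega \to A_K$ and put $B_J:=\varphi^{-1}[A_J]$ for $J \subseteq K$.

Fix distinct $z_\alpha \in 2^\omega$, and define $K(n,k)$ and $R$ as in the proof of Theorem \ref{thm:sharps}. Now $B_K=\omega^\omega$, so $R$ is coanalytic. As before, $R(y,z)$ and $y \in B_{K_\alpha}$ together imply $z=z_\alpha$, and the projection of $R$ to $2^\omega$ is $\{z_\alpha: \alpha<\omega_1\}$.

By Kond\^o's theorem, every coanalytic relation has a coanalytic uniformization. So there is a coanalytic set $C \subseteq R$ of the form $\{(y_\alpha,z_\alpha): \alpha<\omega_1\}$. Then $y_\alpha \in B_{K_\beta}$ iff $\alpha=\beta$. Given $S \subseteq \omega_1$, put $J:=\bigcup_{\beta \notin S} K_\beta$. The set
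\[
\{(y_\alpha,z_\alpha): \alpha \in S\}=C \setminus (B_J \times 2^\omega)
\]
is coanalytic. Since $\omega^\omega \times 2^\omega$ is homeomorphic to a $G_\delta$ subset of $2^\omega$, this gives (1).
\end{proof}

\begin{remark} \label{rem:MA}
By counting subsets, (1) fails if $2^\omega<2^{\omega_1}$. On the other hand, Martin and Solovay \cite{MS70} showed that under $\mathrm{MA}+\neg\mathrm{CH}+\omega_1=\omega_1^L$ every set of reals of size at most $\omega_1$ is coanalytic. So (1) holds in that case.
\end{remark}

\paragraph{Weight $\omega_1$.}
The usual diagonalization by diamond shows that the weight in Theorem \ref{thm:L} cannot be lowered.

\begin{proposition} \label{prop:omega1}
If $V=L$, then $\PC$ holds for complete metric spaces of weight at most $\omega_1$.
\end{proposition}

\begin{proof}
Suppose that $\A$ is a counterexample, and let $(B_i: i \in I)$ be its pullback to $(\omega_1)^\omega$. By CH and Theorem \ref{thm:polish}, for each $\alpha<\omega_1$ there is a countable $I_\alpha \subseteq I$ such that $B_I \cap \alpha^\omega \subseteq B_{I_\alpha}$. Here $\alpha^\omega$ is the space of $\omega$-sequences from $\alpha$. Put $I_{<\delta}:=\bigcup_{\alpha<\delta} I_\alpha$.

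Let $S$ be the set of $\delta<\omega_1$ for which there is $y_\delta \in \delta^\omega$ lying in $B_I \setminus B_{I_{<\delta}}$. If a bad model $M$ contains $e$ and $(I_\alpha: \alpha<\omega_1)$, then $M \cap \omega_1 \in S$. So $S$ is stationary by Lemma \ref{lem:bad}.

For $\delta \in S$, the set $K_\delta:=\{i \in I_{<\omega_1}: y_\delta \in B_i\}$ is countable, non-empty and disjoint from $I_{<\delta}$. After intersecting $S$ with a club, we may assume that the sets $K_\delta$ are pairwise disjoint.

In $L$, $\diamondsuit_S$ holds (see \cite{De84}). So there are trees $T_\delta$ on $\delta \times \omega$, for $\delta \in S$, such that every tree on $\omega_1 \times \omega$ restricts to $T_\delta$ for some $\delta \in S$. Put
\[
J:=\bigcup\{K_\delta: \delta \in S \text{ and } y_\delta \notin p[T_\delta]\}.
\]
Write $B_J=p[T]$, and take $\delta \in S$ such that the restriction of $T$ to $\delta \times \omega$ is $T_\delta$. Then
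\[
y_\delta \in B_J \iff y_\delta \notin p[T_\delta] \iff y_\delta \notin p[T],
\]
a contradiction.
\end{proof}

\section{Concluding remarks}

The table records whether $\PC$ holds for the indicated class of complete metric spaces.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
\textsc{Hypothesis} & Polish & Weight $\leq \omega_1$ & All weights \\
\hline
$\mathrm{MA}+\neg\mathrm{CH}+\omega_1=\omega_1^L$ & no (Rem.~\ref{rem:MA}) & no & no \\
\hline
$V=L$ & yes & yes (Prop.~\ref{prop:omega1}) & no (Thm.~\ref{thm:L}) \\
\hline
Every set has a sharp & yes & yes & yes (Thm.~\ref{thm:sharps}) \\
\hline
\end{tabular}
\end{center}

By Theorem \ref{thm:L}, proper forcing over $L$ cannot produce a model of $\PC$ unless $L$ has an inaccessible cardinal. Properness was used only to preserve $\omega_1$ and the stationarity of the set of terminal submodels. We do not know whether other forcings can remove all counterexamples.

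\begin{question}
Is $\PC$ consistent relative to ZFC alone? If not, does it imply that $0^\#$ exists?
\end{question}

The counterexamples in this paper have only $\omega_1$ members, and they use the fact that the proper initial segments of $\omega_1$ are countable.

\begin{question}
If $\PC$ holds for families of size $\omega_1$, must it hold for all families?
\end{question}

\end{document}
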